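\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newcommand{\NN}{\mathbb N}
\newcommand{\ocat}{\omega\mathbf{Cat}}
\newcommand{\wt}[1]{\lVert #1\rVert}
\newcommand{\red}{\operatorname{red}}
\newcommand{\inp}{\operatorname{in}}
\newcommand{\out}{\operatorname{out}}

\title{The word problem for cofibrant $\omega$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The cofibrant objects of the folk model structure are the strict $\omega$-categories freely generated by polygraphs. Makkai proved that their word problem is decidable. We determine its complexity. It is PSPACE-complete in each fixed dimension $n\geq 3$, already for one particular $3$-polygraph, and EXPSPACE-complete when the dimension is part of the input. As a consequence, deciding whether two finite $n$-polygraphs are weakly equivalent is PSPACE-complete for every $n\geq 4$.
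\end{abstract}

\section{Introduction}

\subsection{Background and motivations}

Polygraphs~\cite{Bur}, or computads~\cite{Str}, are presentations of higher categories. Starting from Squier's link between rewriting and homology~\cite{Squ}, Lafont, M\'etayer and Worytkiewicz~\cite{LMW} built a model structure on the category $\ocat$ of strict $\omega$-categories. Its cofibrant objects are the free $\omega$-categories $S^*$ on polygraphs $S$~\cite{Met}. Any effective use of this homotopy theory requires computing in such free objects, and the basic result is due to Makkai~\cite{Mak}:
\begin{quote}\slshape
if $S$ is a finite polygraph, then it is decidable whether two terms denote the same cell of $S^*$.
\end{quote}
Forest~\cite{For} improved and implemented the algorithm. In dimension~$2$, Delpeuch and Vicary~\cite{DV} solved the problem in polynomial time. They also showed that its analogue for braided monoidal categories is at least as hard as recognizing the unknot~\cite{DV2}. For strict categories above dimension~$2$, we know of no earlier determination of the complexity. We prove the following (Theorem~\ref{thm:main}):
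\begin{quote}\slshape
the word problem for finite polygraphs is PSPACE-complete in each dimension $n\geq 3$, and EXPSPACE-complete if the dimension is unbounded.
\end{quote}
The second statement also holds for deciding whether a single composite is defined. By the space hierarchy theorem, no algorithm can therefore check the expressions of strict $\omega$-category theory in polynomial space, let alone in polynomial time.

The difficulty comes from the Eckmann--Hilton argument. The $2$-cells on a unit $1$-cell commute strictly, so that two copies of such a cell cannot be told apart. They behave like the tokens of a Petri net. This relation between nets and commutative monoidal categories is due to Meseguer and Montanari~\cite{MM}, and the resulting equivalence on firing sequences is that of Best and Devillers~\cite{BD,DMM}. We show that this equivalence can simulate a computation.

The scope of the result should be stated plainly: it is narrower than the construction of the model structure, and it does not settle the main structural questions of the subject. The problem left open in~\cite{LMW}, that of a Thomason structure on $\ocat$, has recently been solved in~\cite{OAI}. On the rewriting side, we make no progress on Otto's question whether every automatic group has a finite convergent presentation~\cite{RTA}.

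\subsection{Organization of the paper}

Section~\ref{sec:terms} fixes the notations and introduces the weight of a cell. Section~\ref{sec:upper} proves the upper bounds and Section~\ref{sec:lower} the lower bounds.

\subsubsection{Sketch of the main argument}

Counting the generators in the iterated sources of a cell gives a weight, which decreases strictly along every nontrivial decomposition. Counts of this kind are classical~\cite{Mak,Ste}. The weight bounds the length of all terms without superfluous units. We deduce that two equal cells are related by the axioms through short terms only, and Savitch's theorem~\cite{Sav} gives the upper bounds.

For the lower bounds, we identify the $3$-cells of certain polygraphs with firing sequences of nets, up to exchange of concurrent steps. We then build sequences in which each transition fires once. The set of transitions that precede a distinguished one encodes a configuration of a Turing machine, and exchanges run the machine forwards or backwards. The simulation of a machine by small reversible changes under local constraints is borrowed from the theory of reconfiguration problems~\cite{HD,Wro}. Finally, each additional dimension allows us to double the size of a boundary, which leads to exponential space.

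\subsubsection{Additional properties}

Section~\ref{sec:homotopy} translates the theorem into statements about the homotopy category of finite polygraphs.

\section{Polygraphs and terms}\label{sec:terms}

\subsection{Free $\omega$-categories}

We write compositions in diagrammatic order, as in~\cite{LMW}, but we identify each cell with its iterated units. The \emph{dimension} $\dim x$ of a cell is the least $k$ such that $x$ is a $k$-cell. Its $k$-source and $k$-target are $\sigma_kx$ and $\tau_kx$, and both equal $x$ when $\dim x\leq k$. The composite $x*_ky$ is defined when $\tau_kx=\sigma_ky$. In that case
\begin{equation}\label{eq:bd}
\begin{aligned}
\sigma_j(x*_ky)&=\sigma_jx, & \tau_j(x*_ky)&=\tau_jy &&(j\leq k),\\
\sigma_j(x*_ky)&=\sigma_jx*_k\sigma_jy, & \tau_j(x*_ky)&=\tau_jx*_k\tau_jy &&(j>k),
\end{aligned}
\end{equation}
and $\sigma_jx=\sigma_jy$ for $j<k$.

A polygraph $S$ has a set $S_k$ of generators in each dimension $k$. It is an \emph{$n$-polygraph} if $S_k$ is empty for $k>n$. We write $S^*_k$ for the $k$-category of cells of $S^*$ of dimension at most $k$. It is obtained from $S^*_{k-1}$ by freely adjoining the elements of $S_k$, whose sources and targets are given parallel $(k{-}1)$-cells. This adds no cell and no identification in dimensions below $k$ (see~\cite[Section~5]{LMW}). Every cell of $S^*_k$ is a composite of generators of dimension at most $k$ by operations $*_j$ with $j<k$.

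From now on, all polygraphs are finite.

\subsection{The weight of a cell}

Let $k\geq1$ and $g\in S_k$. Consider the $k$-category with a single cell in each dimension below $k$, whose $k$-cells form the additive monoid $\NN$. The universal property of $S_k^*$ gives a map $\nu_g:S_k^*\to\NN$ with the following properties:
\begin{itemize}
\item[--] $\nu_g(g)=1$, and $\nu_g$ vanishes on the other generators and on $S^*_{k-1}$;
\item[--] $\nu_g(x*_jy)=\nu_g(x)+\nu_g(y)$ for $j<k$.
\end{itemize}
Put $\nu_k=\sum_{g\in S_k}\nu_g$. A cell of $S^*_k$ has dimension $k$ if and only if $\nu_k$ does not vanish on it. It follows that $\dim(x*_jy)=\max(\dim x,\dim y)$ for all $j$.

Fix an integer $b\geq1$ such that $\nu_k(\tau_kg)\leq b$ for all $k\geq1$ and $g\in S_{k+1}$.

\begin{defn}
For any cell $x$ and any $k\geq1$, let $|x|_k=\nu_k(\sigma_kx)$. The \emph{weight} of $x$ is
\[
\wt x=\sum_{k\geq1}(b+1)^k\,|x|_k .
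\]
\end{defn}

\begin{lemma}\label{lem:target}
For any cell $x$ and any $k\geq 1$, we have $\nu_k(\tau_kx)\leq|x|_k+b\,|x|_{k+1}$.
\end{lemma}
\begin{proof}
Replacing $x$ by $\sigma_{k+1}x$, we may assume that $x\in S^*_{k+1}$. By~\eqref{eq:bd}, the difference $\nu_k(\tau_kx)-\nu_k(\sigma_kx)$ is additive under $*_j$ for all $j\leq k$. It vanishes on $S^*_k$ and is at most $b$ on $S_{k+1}$. Hence it is at most $b\,\nu_{k+1}(x)$.
\end{proof}

\begin{lemma}\label{lem:weight}
The weight has the following properties.
\begin{enumerate}
\item[(i)] $\wt{\sigma_kx}\leq\wt x$ and $\wt{\tau_kx}\leq\wt x$.
\item[(ii)] If $x=y*_kz$, then $\wt y\leq\wt x$ and $\wt z\leq\wt x$. Both inequalities are strict if $\dim y>k$ and $\dim z>k$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (i) follows from the definition and Lemma~\ref{lem:target}.

For (ii), we have $|x|_j=|y|_j+|z|_j$ for $j>k$ and $|x|_j=|y|_j$ for $j\leq k$. Therefore
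\[
\wt x-\wt y=\sum_{j>k}(b+1)^j|z|_j .
\]
We also have $|z|_j=|x|_j$ for $j<k$. If $k\geq1$, Lemma~\ref{lem:target} gives $|z|_k=\nu_k(\tau_ky)\leq|x|_k+b\,|y|_{k+1}$. Therefore
\[
\wt x-\wt z\;\geq\;\sum_{j>k}(b+1)^j|y|_j-b(b+1)^k|y|_{k+1}\;\geq\;\sum_{j>k}|y|_j .
\]
Strictness follows, since $|c|_{\dim c}>0$ for every cell $c$ of positive dimension.
\end{proof}

\subsection{Terms}\label{subsec:terms}

A \emph{term} is a formal expression built from generators by the operations $\sigma_k$, $\tau_k$ and $*_k$. It is \emph{defined} if all its composites make sense in $S^*$, and it then has a \emph{value}. It is \emph{plain} if it contains no $\sigma_k$ and no $\tau_k$. The \emph{length} of a plain term is its number of leaves, and its \emph{dimension} is the largest dimension of a leaf. For a defined plain term, this is also the dimension of its value.

A polygraph is given by the list of its generators, with their dimensions in unary and with plain terms for their sources and targets.

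\begin{defn}
The \emph{word problem} asks, given a polygraph and two terms, whether both terms are defined and have the same value.
\end{defn}

Any defined term can be turned into a plain one with the same value. We push the operations $\sigma_k$ and $\tau_k$ to the leaves by~\eqref{eq:bd}. On a generator of dimension at most $k$ they do nothing. On a generator of higher dimension, we substitute its given source or target and continue. Each substitution lowers the dimension of a leaf. So if $S$ is an $n$-polygraph whose given terms have length at most $M$, then each leaf yields at most $M^n$ leaves.

A plain term is \emph{reduced} if $\dim t>k$ and $\dim u>k$ for each of its subterms $t*_ku$. We define the \emph{reduction} of a plain term by $\red g=g$ for a generator, and
\[
\red(t*_ku)=
\begin{cases}
\red u&\text{if }\dim t\leq k,\\
\red t&\text{if }\dim u\leq k<\dim t,\\
\red t*_k\red u&\text{otherwise.}
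\end{cases}
\]
If $t$ is defined, then $\red t$ is defined and reduced, and it has the same value.

\begin{lemma}\label{lem:length}
A defined reduced term of dimension at most $n$, whose value has weight at most $K$, has length at most $(K+1)^{2n}$.
\end{lemma}
\begin{proof}
We proceed by induction on the dimension $d$ of the term. If $d=0$, the term is a generator.

If $d>0$, all its operations $*_k$ satisfy $k<d$. So the number of its leaves of dimension $d$ is the value of $\nu_d$, which is at most $K$. By Lemma~\ref{lem:weight}, the weight decreases strictly along each branch, and a branch has at most $K$ inner nodes. The branches leading to leaves of dimension $d$ thus have at most $K^2$ inner nodes altogether. Each of these nodes has at most one child of dimension less than $d$. That child is reduced and has weight at most $K$. The length is therefore at most $K+K^2(K+1)^{2d-2}\leq(K+1)^{2d}$.
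\end{proof}

\section{The upper bounds}\label{sec:upper}

\subsection{Moves}

Let $n\geq1$. An \emph{$n$-term} is a defined plain term of dimension at most $n$, in which all operations $*_k$ satisfy $k<n$. Two $n$-terms differ by a \emph{move} if one is obtained from the other by one of the following replacements of a subterm:
\begin{description}
\item[(A)] $(t*_ku)*_kv\;\leftrightarrow\;t*_k(u*_kv)$;
\item[(I)] $(t*_ju)*_k(v*_jw)\;\leftrightarrow\;(t*_kv)*_j(u*_kw)$, where $k<j$;
\item[(U)] $t*_ku\leftrightarrow u$ if $\dim t\leq k$, and $t*_ku\leftrightarrow t$ if $\dim u\leq k$.
\end{description}
Moves preserve values, and hence dimensions. The converse is a form of the usual construction of free $n$-categories.

\begin{lemma}\label{lem:moves}
Two $n$-terms with the same value are connected by moves.
\end{lemma}
\begin{proof}
Let $Q$ be the set of $n$-terms modulo moves. If $t$ and $u$ have dimension less than $n$ and the same value, they are connected through $t*_{n-1}u$ by two moves (U). So the classes of dimension less than $n$ can be identified with the cells of $S^*_{n-1}$.

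Give each class the sources and targets of its value, and compose classes by composing terms. The axioms on sources and targets are equations in $S^*_{n-1}$, which hold because they hold for values. The other axioms are given by (A), (I) and (U). Thus $Q$ is an $n$-category extending $S^*_{n-1}$.

The universal property yields an $n$-functor $S^*_n\to Q$ which extends the identity of $S^*_{n-1}$ and sends each generator to its class. By induction on $t$, it sends the value of $t$ to the class of $t$.
\end{proof}

\subsection{Short derivations}

The terms that occur in Lemma~\ref{lem:moves} may be arbitrarily long, because of units. We now bound them.

\begin{lemma}\label{lem:short}
Let $L=(K+1)^{2n}$. Two reduced $n$-terms with the same value, of weight at most $K$, are connected by moves through $n$-terms of length at most $5L$.
\end{lemma}
\begin{proof}
A reduced term is its own reduction. By Lemma~\ref{lem:moves}, it suffices to connect $\red s$ and $\red s'$ when $s$ and $s'$ have the given value and differ by one move. Write $s=C[\ell]$ and $s'=C[r]$, where $\ell\leftrightarrow r$ is the replacement.

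Since $\dim\ell=\dim r$, the computations of $\red s$ and $\red s'$ make the same choices along the path to the hole of $C$. If the hole is discarded, then $\red s=\red s'$. Otherwise there is a context $C'$ such that
\[
\red s=C'[\red\ell],\qquad \red s'=C'[\red r].
\]
It has at most $L$ leaves, by Lemma~\ref{lem:length}.

At most four terms $t,u,v,w$ are named in the move. Let $\ell_0$ and $r_0$ be obtained from $\ell$ and $r$ by reducing each of them. Each is a subterm of $s$ or $s'$, so its value has weight at most $K$ by Lemma~\ref{lem:weight}. Hence $\ell_0$ and $r_0$ have length at most $4L$.

Now $C'[\ell_0]$ and $C'[r_0]$ differ by a move. Moreover $\red\ell$ is obtained from $\ell_0$ by at most three moves (U), each of which shortens the term, and the same holds for $\red r$ and $r_0$. This gives the required path.
\end{proof}

\subsection{The algorithm}

\begin{proposition}\label{prop:upper}
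The word problem for an $n$-polygraph, with $n\geq1$ and an input of total size $M\geq2$, can be solved in space $M^{O(n^2)}$.
\end{proposition}
\begin{proof}
Take $b=M$. Let $x$ be a generator or the value of a defined subterm of the input. By Section~\ref{subsec:terms}, we have $|x|_k\leq M^{n+1}$ for all $k$. So $x$ has weight at most $K=n(M+1)^nM^{n+1}$. Put $L=(K+1)^{2n}=M^{O(n^2)}$.

By induction on $d\leq n$, we describe a procedure $\mathrm{Eq}_d$ which compares the values of two defined reduced terms of dimension at most $d$ and weight at most $K$. For $d=0$, it compares two generators. For $d>0$, consider the graph whose vertices are the $d$-terms of length at most $5L$ and weight at most $K$, and whose edges are the moves. By Lemma~\ref{lem:short}, it suffices to test connectivity in this graph. A vertex is a string of $O(L\log M)$ bits. Savitch's recursion thus uses space polynomial in $L$, in addition to the space needed to recognize vertices and edges.

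Edges between vertices are recognized syntactically. To recognize a vertex, we examine its subterms from the leaves upwards. Suppose that $t$ and $u$ are known to be defined and of weight at most $K$, and consider $t*_ku$, where $k<d$.
\begin{itemize}
\item[--] We compute plain terms for $\tau_kt$ and $\sigma_ku$. They have length at most $5LM^n$, and weight at most $K$ by Lemma~\ref{lem:weight}. We reduce them and compare them by $\mathrm{Eq}_k$.
\item[--] If they agree, then $t*_ku$ is defined. We compute its weight by counting leaves in reduced terms for its sources, and we reject if it exceeds $K$. By Lemma~\ref{lem:weight}, this rejects no vertex.
\end{itemize}
The space of successive calls is reused, and nested calls have decreasing indices. So $\mathrm{Eq}_n$ runs in space $n\,L^{O(1)}$.

The two input terms are checked from the leaves upwards in the same way, using $\mathrm{Eq}_n$ for the operations $*_k$ with $k\geq n$. If both are defined, we make them plain, reduce them, and compare them by $\mathrm{Eq}_n$.
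\end{proof}

\section{The lower bounds}\label{sec:lower}

\subsection{Nets}

A \emph{net} $N$ has a finite set of \emph{places} and a finite set of \emph{transitions}. A \emph{marking} is a multiset of places, whose elements are called \emph{tokens}. Each transition $t$ has two markings $\inp t$ and $\out t$. It can \emph{fire} from any marking $\inp t+r$, leading to $\out t+r$.

In a firing sequence, two consecutive steps $t$ and $t'$ may be \emph{exchanged} if the marking before them contains $\inp t+\inp t'$. Let $F(N)$ be the category whose objects are the markings and whose morphisms are the firing sequences modulo exchanges.

Given morphisms $f$ and $g$, let $f+g$ be obtained by firing $f$ and then $g$ from the sum of their initial markings. Any step of $f$ can be exchanged with any step of $g$, since each sequence runs on its own tokens. It follows that $+$ is commutative and functorial. Hence $F(N)$ is a commutative monoid in $\mathbf{Cat}$, as in~\cite{MM,DMM}.

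We need nets that repeat along a line.

\begin{defn}
A \emph{scheme} consists of a finite set $P$ of places and finitely many transitions of two kinds. The input and output of an \emph{inner} transition are markings on $P$. Those of a \emph{crossing} transition are pairs of markings on $P$, called left and right.
\end{defn}

For $m\geq0$, a scheme defines a net $N_m$ with \emph{regions} $0,\dots,m$ and \emph{wires} $1,\dots,m$. Each region has a copy of $P$ and of the inner transitions. Wire $i$ has a copy of the crossing transitions, with region $i-1$ on its left and region $i$ on its right.

A scheme also defines a $3$-polygraph $S$, with the following generators:
\begin{itemize}
\item[--] one $0$-generator $\ast$, and one $1$-generator $e$;
\item[--] for each place, a $2$-generator from the unit of $\ast$ to itself;
\item[--] for each transition $t$, a $3$-generator from $\inp t$ to $\out t$.
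\end{itemize}
Here a marking on $P$ stands for the composite of its tokens, which commute by the Eckmann--Hilton argument. A pair $(l,r)$ stands for the $2$-cell $l*_0e*_0r$.

Finally, let $X$ be the following $3$-category. It has one $0$-cell, and its $1$-cells are the powers $e^m$. There is no $2$-cell between distinct powers, and the $2$-cells and $3$-cells on $e^m$ are the objects and morphisms of $F(N_m)$. The operation $*_2$ is composition and $*_1$ is the sum. The operation $*_0$ includes $N_m$ and $N_{m'}$ into $N_{m+m'}$ side by side, with region $m$ in common, and then takes the sum. The axioms hold because these inclusions induce homomorphisms of commutative monoids in $\mathbf{Cat}$.

\begin{proposition}\label{prop:net}
The $3$-functor $S^*\to X$ which sends each generator to the corresponding cell of $X$ is an isomorphism.
\end{proposition}
\begin{proof}
It is surjective, since $X$ is generated by those cells. We construct a left inverse.

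Let $E_m$ be the strict monoidal category of $2$-cells and $3$-cells of $S^*$ on $e^m$, with product $*_1$. Each place or transition of $N_m$ gives a cell $e^i*_0g*_0e^j$ of $E_m$, where $g$ is a generator. We denote it by the same letter.

A place $p$ commutes in $E_m$ with every place or transition $z$. Indeed, cut $e^m$ at the region of $p$, and put $p$ on the side which does not contain $z$. The two cells then have the forms $x*_01$ and $1*_0y$, and these commute by interchange.

So each marking of $N_m$ defines an object of $E_m$ which commutes with all transitions. Send the firing of $t$ from $\inp t+r$ to $t*_1r$. For any two transitions $t$ and $t'$, interchange gives
\[
(t*_1\inp t')*_2(\out t*_1t')=t*_1t'=(\inp t*_1t')*_2(t*_1\out t').
\]
Thus exchanges are respected, and we get a functor $F(N_m)\to E_m$. It is strictly monoidal, again by interchange.

These functors also preserve $*_0$. Indeed $x*_0y=(x*_0e^{m'})*_1(e^m*_0y)$ for $x$ in $E_m$ and $y$ in $E_{m'}$, and composition with $e$ on either side is a strict monoidal functor which includes places and transitions as required. We obtain a $3$-functor $X\to S^*$. Its composite with $S^*\to X$ fixes the generators, so it is the identity.
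\end{proof}

\subsection{Tiles}

Fix a finite alphabet $A$ and a finite set $R$ of \emph{rules}, each consisting of two words of length two, called its \emph{sides}. Write $u\equiv v$ if the word $v$ is obtained from $u$ by repeatedly replacing one side of a rule by the other.

Let $m\geq2$. A \emph{tile} is either a pair $(i,a)$ with $1\leq i\leq m$ and $a\in A$, or a pair $(i,\rho)$ with $1\leq i<m$ and $\rho\in R$. The letter tile $(i,a)$ covers position $i$. The rule tile $(i,\rho)$ covers positions $i$ and $i+1$.

\begin{defn}
A set $Y$ of tiles is \emph{valid} if the following conditions hold for $1\leq i\leq m$:
\begin{description}
\item[(V1)] some tile of $Y$ covers position $i$;
\item[(V2)] position $i$ is covered by at most one letter tile and at most one rule tile of $Y$, and if $(i-1,\rho)\in Y$, then some side of $\rho$ agrees with all letter tiles of $Y$ at positions $i-1$ and $i$.
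\end{description}
Two valid sets are \emph{connected} if one is obtained from the other by adding or removing one tile at a time, through valid sets.
\end{defn}

Each word $u$ of length $m$ gives the valid set $Y_u=\{(i,u_i)\mid 1\leq i\leq m\}$.

\begin{lemma}\label{lem:tiles}
The sets $Y_u$ and $Y_v$ are connected if and only if $u\equiv v$.
\end{lemma}
\begin{proof}
To apply a rule, add its tile, remove the two letters under it, add the two new letters, and remove the rule tile. All intermediate sets are valid.

Conversely, call a word of length $m$ a \emph{reading} of $Y$ if it agrees with all letter tiles of $Y$ and spells a side of each rule tile of $Y$. In a valid set, the rule tiles are disjoint and the other positions are covered by letters. So a valid set has a reading, and all its readings are equivalent. If $Y\subseteq Y'$, every reading of $Y'$ is a reading of $Y$. Hence connected sets have equivalent readings.
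\end{proof}

Put $V=A\sqcup R$. Condition (V2) at position $i$ only involves tiles of the form $(i-1,z)$ or $(i,z)$, and it is inherited by subsets. So there is a family $\mathcal K$ of nonempty subsets of $\{-1,0\}\times V$, independent of $i$ and $m$, with the following property: (V2) fails at $i$ if and only if $Y$ contains $\{(i+\epsilon,z)\mid(\epsilon,z)\in\kappa\}$ for some $\kappa\in\mathcal K$.

\subsection{The scheme of a rewriting system}\label{subsec:scheme}

We now define a scheme in which region $i-1$ records the conditions at position $i$. Its places are $q$, a place $p_\kappa$ for each $\kappa\in\mathcal K$, and two \emph{control} places $\triangleright$ and $\triangleleft$. Write $p=\sum_\kappa p_\kappa$. The transitions are as follows.
\begin{itemize}
\item[--] For each $z\in V$, there is a crossing transition $t_z$. On the left, it consumes one $p_\kappa$ for each $\kappa$ containing $(0,z)$. On the right, it consumes one $p_\kappa$ for each $\kappa$ containing $(-1,z)$. It produces one $q$ on the left, and also one $q$ on the right if $z$ is a rule.
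\item[--] There is a crossing transition $c$ with input $(\triangleright+q,\,0)$ and output $(q,\,\triangleright)$.
\item[--] There is a crossing transition $d$ with input $(p,\,\triangleleft)$ and output $(p+\triangleleft,\,0)$.
\item[--] There is an inner transition $\theta$ with input $\triangleright$ and output $\triangleleft$.
\end{itemize}
In $N_m$, we identify the tile $(i,z)$ with the copy of $t_z$ on wire $i$. We write $c_i$ and $d_i$ for the copies of $c$ and $d$ on wire $i$, and $\theta$ for the copy in region $m$.

Let $\mu$ be the marking with $|\kappa|$ tokens $p_\kappa$ in every region, for each $\kappa$, and one token $\triangleright$ in region $0$. It contains the sum of the inputs of all tiles. Suppose that the tiles of a set $Y$ have fired once each, starting from $\mu$. By construction:
\begin{itemize}
\item[--] region $i-1$ contains $q$ if and only if $Y$ satisfies (V1) at $i$;
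\item[--] region $i-1$ contains $p$ if and only if $Y$ satisfies (V2) at $i$.
\end{itemize}
For a valid set $Y$, we therefore get a firing sequence from $\mu$:
\[
f_Y=(\text{tiles of }Y)\;\;c_1\cdots c_m\;\;\theta\;\;d_m\cdots d_1\;\;(\text{the other tiles}).
\]
Any two consecutive tiles can be exchanged, so the class of $f_Y$ in $F(N_m)$ does not depend on the order inside the parentheses. All sequences $f_Y$ fire the same transitions, so they end at the same marking.

\begin{lemma}\label{lem:exchange}
Two valid sets $Y$ and $Y'$ are connected if and only if $f_Y=f_{Y'}$ in $F(N_m)$.
\end{lemma}
\begin{proof}
Suppose that $Y'=Y\cup\{y\}$ with $y\notin Y$. In $f_Y$, put $y$ just after $d_1$ and move it to the left. We may exchange it with $d_i$, because region $i-1$ still contains $p$ once the input of $y$ is removed, by (V2) for $Y'$. We may exchange it with $\theta$ and with $c_i$, because these transitions consume no $p_\kappa$, whereas $y$ consumes nothing else. We obtain $f_{Y'}$.

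Conversely, let $f$ be any sequence obtained from $f_Y$ by exchanges. It fires the same transitions from $\mu$, once each. Since there is a single control token, the transitions other than tiles occur in the order $c_1\cdots c_m\,\theta\,d_m\cdots d_1$. Let $Y(f)$ be the set of tiles fired before $\theta$.

The tiles fired before $c_i$ form a subset of $Y(f)$ satisfying (V1) at $i$. The tiles fired before $d_i$ form a superset of $Y(f)$ satisfying (V2) at $i$. Hence $Y(f)$ is valid. An exchange alters $Y(f)$ by at most one tile. So $Y(f)$ is connected to $Y$, and we conclude since $Y(f_{Y'})=Y'$.
\end{proof}

Let $S$ be the $3$-polygraph of this scheme. It depends only on $A$ and $R$. For a word $u$ of length $m$, let $[u]$ be the $3$-cell of $S^*$ corresponding to $f_{Y_u}$. Proposition~\ref{prop:net} and Lemmas~\ref{lem:tiles} and~\ref{lem:exchange} give the following result.

\begin{corollary}\label{cor:code}
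For words $u$ and $v$ of the same length $m\geq2$, the cells $[u]$ and $[v]$ are parallel. They are equal if and only if $u\equiv v$.
\end{corollary}

\subsection{Short expressions}

A \emph{straight-line program} over $S$ is a list of cells, each given as a generator or as a composite of two earlier cells by $*_0$, $*_1$ or $*_2$.

\begin{lemma}\label{lem:slp}
The cell $[u]$ has the following descriptions.
\begin{enumerate}
\item[(i)] A plain term for $[u]$ can be computed from $u$ in polynomial time.
\item[(ii)] If $u=u'a^l$ with $a\in A$, a straight-line program containing $[u]$ can be computed in time polynomial in $|u'|+\log l$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work in $X$. The cell $[u]$ is the $*_2$-composite of the five parts displayed in the definition of $f_Y$.

Let $\beta$ be the marking of $N_1$ which is the sum of the inputs of all $t_z$. Then
\[
\mu=\lambda*_0\beta*_0\cdots*_0\beta*_0\lambda'
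\]
for fixed markings $\lambda$ and $\lambda'$ of $N_0$. So the first part is a $*_0$-composite of $\lambda$, one cell for each wire, and $\lambda'$. The cell for wire $i$ fires $t_{u_i}$ from $\beta$. The last part has the same shape, with the remaining tiles of wire $i$ being fired.

After the first part, the marking without its control token is $x_1*_0\cdots*_0x_m*_0\lambda''$. Here $x_i$ is the marking of $N_1$ with the contents of region $i-1$ on the left and nothing on the right, and $\lambda''$ is the contents of region $m$. For an interval $I$ of wires, let $x_I$ be the composite of the corresponding $x_i$. The transitions $c_i$ and $d_i$ with $i\in I$ give cells
\[
C_I:\triangleright*_0x_I\to x_I*_0\triangleright,\qquad
D_I:x_I*_0\triangleleft\to\triangleleft*_0x_I .
\]
For consecutive intervals $I$ and $J$, we have $x_{IJ}=x_I*_0x_J$ and
\[
C_{IJ}=(C_I*_0x_J)*_2(x_I*_0C_J),\qquad
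D_{IJ}=(x_I*_0D_J)*_2(D_I*_0x_J).
\]
With $I=\{1,\dots,m\}$, the three middle parts are $C_I*_0\lambda''$, $x_I*_0\lambda''*_0\theta$ and $D_I*_0\lambda''$.

All cells attached to a single wire $i$ belong to a fixed finite list. They depend only on $u_{i-1}$, on $u_i$, and on whether $i$ is the first or last wire. Adding one wire at a time gives a term of length $O(m^2)$, which proves (i). On a run of identical wires, the same formulas allow us to double the length of an interval in a bounded number of instructions. Using the binary expansion of the length of the run, we get (ii).
\end{proof}

The next lemma replaces the depth of a program by the dimension of a polygraph.

\begin{lemma}\label{lem:dim}
Given a straight-line program $z_1,\dots,z_r$ over $S$, one can compute in polynomial time a polygraph $T$ with $T^*_3=S^*$, having generators $\gamma_1,\dots,\gamma_r$ such that $\sigma_3\gamma_j=\tau_3\gamma_j=z_j$.
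\end{lemma}
\begin{proof}
We adjoin $\gamma_j$ in dimension $j+3$, with equal source and target. If $z_j$ is a generator $g$, this source is $g$. If $z_j=z_i*_kz_{i'}$, it is $\gamma_i*_k\gamma_{i'}$. By induction, we have
\[
\tau_k\gamma_i=\tau_kz_i=\sigma_kz_{i'}=\sigma_k\gamma_{i'},
\]
so that this composite is defined. It has dimension at most $j+2$. By~\eqref{eq:bd}, its $3$-source and its $3$-target are both $z_j$.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
The word problem for finite polygraphs has the following complexity.
\begin{enumerate}
\item[(i)] For each $n\geq3$, it is PSPACE-complete for $n$-polygraphs. There is a fixed $3$-polygraph for which it is already PSPACE-complete, even for defined plain terms with parallel values.
\item[(ii)] For polygraphs of arbitrary dimension, it is EXPSPACE-complete, even for defined terms. Deciding whether a single plain term is defined is also EXPSPACE-complete.
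\end{enumerate}
\end{theorem}
\begin{proof}
The upper bounds follow from Proposition~\ref{prop:upper}, since the dimension is at most the size of the input.

For the lower bounds, consider a deterministic one-tape Turing machine. We may assume that its head moves at each step, and that it accepts by erasing its tape and halting on the first square in a state $q_f$. Let $A$ consist of the tape symbols, including the blank $\square$, and of the pairs formed by a state and a tape symbol. A step of the machine rewrites two adjacent letters. Let $R$ be the corresponding set of rules.

For a nonempty input $x=x_1\cdots x_k$, choose $m\geq k+1$ so that the computation stays within $m$ squares. Put
\[
u=(q_0,x_1)\,x_2\cdots x_k\,\square^{m-k},\qquad v=(q_f,\square)\,\square^{m-1},
\]
where $q_0$ is the initial state. The rules preserve the number of letters that carry a state. A word with exactly one such letter has at most one successor, and $v$ has none. So the set of words from which the machine reaches $v$ is closed under the rules in both directions. Hence $u\equiv v$ if and only if $x$ is accepted. By Corollary~\ref{cor:code}, this holds if and only if $[u]=[v]$.

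For (i), take a machine deciding a PSPACE-complete language in polynomial space. The polygraph $S$ is then fixed, and $m$ is polynomial in $k$. Lemma~\ref{lem:slp}(i) gives terms for $[u]$ and $[v]$ in polynomial time.

For (ii), take a machine deciding an EXPSPACE-complete language, so that $\log m$ is polynomial in $k$. Lemmas~\ref{lem:slp}(ii) and~\ref{lem:dim} give, in polynomial time, a polygraph with generators $\gamma$ and $\gamma'$ whose $3$-sources and $3$-targets are $[u]$ and $[v]$ respectively. The terms $\sigma_3\gamma$ and $\sigma_3\gamma'$ are defined, and they have the same value if and only if $x$ is accepted. The plain term $\gamma*_3\gamma'$ is defined under exactly the same condition.
\end{proof}

\section{The homotopy category of finite polygraphs}\label{sec:homotopy}

We use the following facts from~\cite[Sections~4.2, 4.4, 4.6 and~5]{LMW}.
\begin{itemize}
\item[--] All $\omega$-categories are fibrant, and each $S^*$ is cofibrant.
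\item[--] A $(k{+}1)$-cell $u$ is \emph{reversible} if there is a $(k{+}1)$-cell $\overline u$ in the opposite direction such that $u*_k\overline u$ and $\overline u*_ku$ are related to units by reversible $(k{+}2)$-cells.
\item[--] Reversible cylinders define an endofunctor $\Gamma$ of $\ocat$, with natural transformations $\pi^1,\pi^2:\Gamma\to\mathrm{id}$.
\item[--] For each trivial cofibration $i:X\to C$, there are $r:C\to X$ and $h:C\to\Gamma(C)$ such that $ri=\mathrm{id}$, $\pi^1h=ir$ and $\pi^2h=\mathrm{id}$.
\end{itemize}
The next two lemmas are known, the second one being due to Makkai~\cite{Mak}. We include the short proofs.

\begin{lemma}\label{lem:rigid}
If $S$ and $T$ are finite polygraphs, then homotopic $\omega$-functors $S^*\to T^*$ are equal.
\end{lemma}
\begin{proof}
We first show that each reversible $(k{+}1)$-cell $u$ of $T^*$ is a unit, by descending induction on $k$. This is clear above the dimension of $T$. By the induction hypothesis, $u*_k\overline u$ is a unit. So $\nu_{k+1}(u)=0$, and $u$ is a unit.

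It follows that $\pi^1=\pi^2$ on $\Gamma(T^*)$. Indeed, a $0$-cylinder is a reversible $1$-cell. A higher cylinder consists of two reversible $1$-cells and a cylinder of lower dimension in a hom-$\omega$-category, where again only units are reversible. The same holds for $S^*$.

Now let $C$ be a cylinder object for $S^*$, with trivial cofibrations $i_0,i_1:S^*\to C$ and projection $p:C\to S^*$. Let $H:C\to T^*$ be a homotopy. Choose $r$ and $h$ as above for $i_0$. By naturality of $\pi^1$ and $\pi^2$, we get $pi_0r=p$ and $Hi_0r=H$. Hence $r=p$, and $Hi_1=Hi_0pi_1=Hi_0$.
\end{proof}

\begin{lemma}\label{lem:gen}
A cell of $S^*$ is a generator if and only if it has no decomposition $y*_kz$ with $\dim y>k$ and $\dim z>k$.
\end{lemma}
\begin{proof}
If a cell has no such decomposition, then any reduced term for it is a single generator. Conversely, suppose that a generator $g$ has such a decomposition. Since $\nu_g(y)+\nu_g(z)=1$, the generator $g$ occurs in a plain term for $y$ or for $z$. Lemma~\ref{lem:weight} then gives $\wt g\leq\max(\wt y,\wt z)<\wt g$, a contradiction.
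\end{proof}

\begin{theorem}
The following hold in the folk model structure.
\begin{enumerate}
\item[(i)] There is a finite $3$-polygraph $S$ such that deciding whether two $\omega$-functors from the $3$-globe to $S^*$ are homotopic is PSPACE-complete.
\item[(ii)] For each $n\geq4$, deciding whether two finite $n$-polygraphs generate weakly equivalent $\omega$-categories is PSPACE-complete.
\end{enumerate}
\end{theorem}
\begin{proof}
An $\omega$-functor from the $3$-globe is a $3$-cell. So (i) follows from Theorem~\ref{thm:main} and Lemma~\ref{lem:rigid}.

For (ii), Lemma~\ref{lem:rigid} shows that $S^*$ and $T^*$ are weakly equivalent if and only if they are isomorphic. By Lemma~\ref{lem:gen}, an isomorphism is given by a bijection between generators which preserves dimensions, sources and targets. We can try all bijections in polynomial space, and check each of them dimension by dimension with Proposition~\ref{prop:upper}.

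For hardness, let $x$ and $y$ be parallel $3$-cells of the polygraph of Theorem~\ref{thm:main}(i). Adjoin a single $4$-generator, from $x$ to $x$ on the one hand, and from $x$ to $y$ on the other. The two resulting polygraphs are isomorphic if and only if $x=y$.
\end{proof}

\end{document}
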